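\documentclass[letterpaper,10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cc}{\mathcal{C}^\infty_c}
\DeclareMathOperator{\Dom}{Dom}

\title[Strichartz estimates on polygons by transfer from the plane]
{Strichartz estimates on polygonal domains\\ by transfer from the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Blair, Ford, Herr, and Marzuola: the
Schr\"odinger flow on a polygon with Dirichlet or Neumann conditions, or on a
compact Euclidean surface with conical singularities, satisfies the $L^pL^q$
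Strichartz estimates with a loss of $1/p$ derivatives. We deduce the estimates
on a flat cone from those on the plane by cutting off in the angle and applying
an $L^2$ identity. The frequency scales are summed by H\"older's inequality.
The proof uses no fundamental solution or dispersive estimate on the cone, no
heat kernel bound, and no squarefunction estimate.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Omega\subset\RR^2$ be a compact polygonal domain, which need not be convex
or simply connected, and write $\Delta=-\partial_{x_1}^2-\partial_{x_2}^2$. We
consider the solution $u=e^{-it\Delta}f$ of
\begin{equation}\label{eq:ivp}
i\partial_tu=\Delta u,\qquad u(0,\cdot)=f,
\end{equation}
where either $u$ or its normal derivative is required to vanish on
$\partial\Omega$. Call a pair $(p,q)$ \emph{admissible} if
\[
2<p\le\infty\qquad\text{and}\qquad \frac2p+\frac2q=1 .
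\]
A Strichartz estimate bounds the $L^p_tL^q_x$ norm of $u$ by a Sobolev norm of
$f$. Throughout, $\|\cdot\|$ is the spatial $L^2$ norm, and
$\|f\|_{H^s}=\|(1+\Delta)^{s/2}f\|$ is defined by the self-adjoint Laplacian
under discussion.

On the plane no derivatives are lost: for every admissible pair,
\begin{equation}\label{eq:plane}
\|e^{-it\Delta}f\|_{L^p(\RR;L^q(\RR^2))}\lesssim\|f\| ;
\end{equation}
see Strichartz~\cite{Str}, Ginibre and Velo~\cite{GV}, and Keel and
Tao~\cite{KT}. Burq, G\'erard, and Tzvetkov~\cite{BGT} obtained estimates on
closed manifolds with a loss of $1/p$ derivatives. Smooth boundaries were
treated, with a larger loss, by Anton~\cite{Anton} and by Blair, Smith, and
Sogge~\cite{BSS}. Ford~\cite{Ford} extended \eqref{eq:plane} to flat cones, and
Blair, Ford, Herr, and Marzuola~\cite{BFHM} used his result to prove the
following theorem. The purpose of this note is to prove it more simply.

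\begin{theorem}\label{thm:polygon}
Let $\Delta$ be the Dirichlet or the Neumann Laplacian of a compact polygonal
domain $\Omega$. For every admissible pair $(p,q)$, every $T>0$, and every
$f\in H^{1/p}(\Omega)$,
\[
\|e^{-it\Delta}f\|_{L^p([-T,T];L^q(\Omega))}\le C_T\|f\|_{H^{1/p}(\Omega)} .
\]
\end{theorem}

\begin{remark}\label{rem:bc}
As in \cite{BFHM}, both operators are Friedrichs extensions. The Dirichlet test
functions are the smooth functions with compact support in the interior of
$\Omega$. The Neumann test functions are smooth on $\Omega$, are zero near the
vertices, and have vanishing normal derivative on the sides.
\end{remark}

Following \cite{BFHM}, we glue $\Omega$ to its mirror image. The result is a
Euclidean surface with conical singularities (ESCS), as recalled in
Section~\ref{sec:escs}, and Theorem~\ref{thm:polygon} becomes a special case of
the other main result of that paper.

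\begin{theorem}\label{thm:escs}
Let $\Delta$ be the Friedrichs Laplacian of a compact ESCS $X$. For every
admissible pair $(p,q)$, every $T>0$, and every $f\in H^{1/p}(X)$,
\[
\|e^{-it\Delta}f\|_{L^p([-T,T];L^q(X))}\le C_T\|f\|_{H^{1/p}(X)} .
\]
\end{theorem}

We keep the localization used in \cite{BGT,BFHM}: a solution of frequency $2^k$
is compared, for a time $2^{-k}$, with a solution on the plane or on a cone.
The proof in \cite{BFHM} has two substantial ingredients beyond this, and we
replace both.

The first is a Littlewood--Paley squarefunction estimate on $X$. It is derived
there from a spectral multiplier theorem and Gaussian heat kernel bounds, which
in turn rest on a comparison with the explicit heat kernel of the cone. We use
H\"older's inequality instead. Because the loss $1/p$ varies with $p$,
estimating two frequency pieces with slightly different admissible pairs shows
that they are almost orthogonal. Perturbing exponents to gain summability is a
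familiar device from real interpolation; compare the endpoint argument
in~\cite{KT}.

The second is Ford's theorem, which he obtained from a pointwise bound on the
fundamental solution of the cone. The simplest proof of that bound known to us
is due to Zhang~\cite{Zhang}. It computes the kernel from Weber's integral, an
integral representation of the modified Bessel functions, and Poisson
summation, and then bounds the diffracted term. We do not use the kernel. We
multiply a solution on the cone by a cutoff in the angle and regard the product
as a function on the plane. The cutoff creates an error of the form
$r^{-2}\partial_\theta$. Plancherel's theorem in time controls
$r^{-1}|\partial_\theta|^{1/2}$ applied to a solution, both on the cone and on
the plane, and these two halves absorb the error.

The passage from weighted $L^2$ bounds to Strichartz estimates follows
Staffilani and Tataru~\cite{ST}, Rodnianski and Schlag~\cite{RS}, and most
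closely the work of Burq, Planchon, Stalker, and Tahvildar-Zadeh~\cite{BPST} on
the inverse-square potential. Our identity \eqref{eq:smoothing} is, mode by
mode and up to normalization, in the proof of \cite[Theorem~1]{BPST}; see also
Simon~\cite{Simon}. The gain of angular regularity goes back to
Hoshiro~\cite{Hoshiro} and Sugimoto~\cite{Sugimoto}, and Hassell, Tao, and
Wunsch~\cite{HTW} used it for Strichartz estimates on asymptotically conic
manifolds. Smoothing estimates also serve to glue singular models together in
\cite{BMW,YZ}, where the Strichartz estimate for the model is an input. The
step we have not seen elsewhere is the reduction of the cone itself to the
plane by an angular cutoff.

Apart from basic functional analysis, the proof takes three things as known:
the planar estimate \eqref{eq:plane}, separation of variables by the Hankel
transform, and the classical integral \eqref{eq:bessel}. It does not recover
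the pointwise bounds of \cite{Ford,Zhang} or the squarefunction estimate of
\cite{BFHM}, which are of independent interest.

\section{Euclidean surfaces with conical singularities}\label{sec:escs}

For $\rho>0$, let $C_\rho$ be the flat cone
$(0,\infty)\times(\RR/2\pi\rho\ZZ)$ with metric
$\mathrm{d}r^2+r^2\mathrm{d}\theta^2$, completed by its tip.

\begin{definition}
An \emph{ESCS} is a surface $X$ with a finite set of singular points, whose
complement $X_0$ carries a flat Riemannian metric, such that each singular
point has a neighborhood isometric to a neighborhood of the tip of some
$C_\rho$.
\end{definition}

The plane and the cones $C_\rho$ are noncompact examples, which we call the
\emph{models}. On any ESCS, $\Delta=\Delta_X$ is the Friedrichs extension of the
nonnegative Laplacian on $\Cc(X_0)$. Thus $H^1(X)$ is the closure of $\Cc(X_0)$
in the norm $(\|v\|^2+\|\nabla v\|^2)^{1/2}=\|v\|_{H^1}$, and $\Dom(\Delta_X)$
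consists of those $v\in H^1(X)$ whose distributional Laplacian on $X_0$ is in
$L^2$.

A compact ESCS has a finite partition of unity each of whose members $\psi$ is
smooth on $X_0$, is constant near every singular point, and is supported in an
open set that we identify isometrically with an open subset of a model $M$. Let
$v\in\Dom(\Delta_X)$. Approximating $v$ by functions in $\Cc(X_0)$ shows that
$\psi v\in H^1(M)$. The product rule then gives $\psi v\in\Dom(\Delta_M)$ and
\begin{equation}\label{eq:commutator}
\|\Delta_M(\psi v)-\psi\Delta_Xv\|
=\|(\Delta\psi)v-2\nabla\psi\cdot\nabla v\|\lesssim\|v\|_{H^1(X)} .
\end{equation}

We now recall why Theorem~\ref{thm:escs} implies Theorem~\ref{thm:polygon}.
Gluing two copies of $\Omega$ along corresponding sides produces a compact ESCS
$X$, in which each corner of angle $\alpha$ becomes a singular point with
$\rho=\alpha/\pi$. Exchanging the copies is an isometry, so $\Delta_X$ is the
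direct sum of its odd and even parts. Let $E$ denote odd extension from
$\Omega$ to $X$ in the Dirichlet case and even extension in the Neumann case.

The map $E$ takes the test functions of Remark~\ref{rem:bc} to Lipschitz
functions with compact support in $X_0$, hence into $H^1(X)$, and it doubles
both $\|v\|^2$ and $\|\nabla v\|^2$. Conversely, the odd and the even functions
in $\Cc(X_0)$ are dense in the respective parts of $H^1(X)$. The even ones
restrict to Neumann test functions. The odd ones restrict to Lipschitz
functions vanishing on $\partial\Omega$, which lie in the Dirichlet form
domain. So $2^{-1/2}E$ identifies the closed quadratic form of $\Delta_\Omega$
with that of the odd or even part of $\Delta_X$, and is therefore a unitary
equivalence between these operators. In particular
$Ee^{-it\Delta_\Omega}=e^{-it\Delta_X}E$ and
$\|Ef\|_{H^s(X)}=\sqrt2\,\|f\|_{H^s(\Omega)}$. Theorem~\ref{thm:polygon} follows
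by applying Theorem~\ref{thm:escs} to $Ef$.

\section{Strichartz estimates}\label{sec:strichartz}

Here we prove Theorem~\ref{thm:escs}, postponing the estimate on the cone to
Section~\ref{sec:cone}. The pair $(\infty,2)$ is conservation of mass, so from
now on $p<\infty$. Split $f$ into the orthogonal pieces
\[
f_0=\mathbf 1_{[0,1]}(\sqrt\Delta)f,\qquad
f_k=\mathbf 1_{(2^{k-1},2^k]}(\sqrt\Delta)f\quad(k\ge1),
\]
and let $u_k=e^{-it\Delta}f_k$. We claim that, for every admissible pair,
\begin{equation}\label{eq:dyadic}
\|u_k\|_{L^p([-T,T];L^q(X))}\lesssim2^{k/p}\|f_k\| .
\end{equation}

To see that this suffices, fix $(p,q)$ and $0<\eps<\min(1/p,1/q)$, and define
two more admissible pairs by $1/p_\pm=1/p\pm\eps$ and $1/q_\pm=1/q\mp\eps$. Put
$c_k=2^{k/p}\|f_k\|$. For $j\le k$, H\"older's inequality and \eqref{eq:dyadic}
give
\[
\|u_ju_k\|_{L^{p/2}L^{q/2}}
\le\|u_j\|_{L^{p_+}L^{q_+}}\|u_k\|_{L^{p_-}L^{q_-}}
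\lesssim2^{-\eps(k-j)}c_jc_k .
\]
Now $|u|^2\le\sum_{j,k}|u_ju_k|$, and $p/2,\,q/2\ge1$. By the triangle
inequality,
\[
\|u\|_{L^pL^q}^2\le\sum_{j,k}\|u_ju_k\|_{L^{p/2}L^{q/2}}
\lesssim\sum_{j,k}2^{-\eps|j-k|}c_jc_k
\lesssim\sum_kc_k^2\lesssim\|f\|_{H^{1/p}}^2 ,
\]
which is Theorem~\ref{thm:escs}.

We prove \eqref{eq:dyadic} by using the next lemma twice, to pass from the
plane to the cone and from the models to $X$. It is the argument of Christ and
Kiselev~\cite{CK}, in the form that underlies the embedding $V^2\subset U^p$ of
Koch and Tataru~\cite{KoT}.

\begin{lemma}\label{lem:transfer}
Let $M$ be a model and $S(t)=e^{-it\Delta_M}$. Suppose that $2<p<\infty$ and
that $\|S(t)h\|_{L^p(\RR;L^q(M))}\le K\|h\|$ for all $h\in L^2(M)$. Let $I$ be a
compact interval, let $0\le m\in L^1(I)$, and let $g:I\to L^2(M)$ satisfy
\[
\|g(t)-g(s)\|^2\le\int_s^tm(\tau)\dd\tau\qquad\text{for all $s\le t$ in $I$}.
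\]
Then, with $A=(\int_Im)^{1/2}$,
\[
\|S(t)g(t)\|_{L^p(I;L^q(M))}\le C_pK\Big(\sup_I\|g\|+A\Big).
\]
\end{lemma}

\begin{proof}
By repeated bisection, choose nested partitions of $I$ into $2^n$ intervals,
$n\ge0$, on each of which $m$ has integral $2^{-n}A^2$. Let $g_n$ be the step
function that equals, on each interval of the $n$th partition, the value of $g$
at its left endpoint. Then $\sup_I\|g-g_n\|\le2^{-n/2}A$, so
$g=g_0+\sum_{n\ge1}(g_n-g_{n-1})$ in $L^\infty(I;L^2)$. On each interval of the
$n$th partition, $g_n-g_{n-1}$ is a fixed vector of norm at most $2^{-n/2}A$.
Applying the hypothesis on these $2^n$ intervals and adding $p$th powers, we get
\[
\|S(t)(g_n-g_{n-1})(t)\|_{L^p(I;L^q)}\le2^{n/p}\,2^{-n/2}KA .
\]
This is summable because $p>2$. The constant function $g_0$ contributes at most
$K\sup_I\|g\|$.
\end{proof}

The plane satisfies the hypothesis of the lemma by \eqref{eq:plane}. For the
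other models we need Ford's estimate~\cite[Theorem~5.1]{Ford}, which is proved
independently in Section~\ref{sec:cone}.

\begin{theorem}\label{thm:cone}
For every $\rho>0$, every admissible pair $(p,q)$, and every $h\in L^2(C_\rho)$,
\[
\|e^{-it\Delta}h\|_{L^p(\RR;L^q(C_\rho))}\lesssim\|h\| .
\]
\end{theorem}

Let $\psi$ belong to the partition of unity of Section~\ref{sec:escs}, let
$S(t)$ be the flow on its model $M$, and set $g(t)=S(-t)(\psi u_k(t))$. Then
$\|g(t)\|\lesssim\|f_k\|$, and by \eqref{eq:commutator}
\[
\|g'(t)\|=\|\Delta_M(\psi u_k(t))-\psi\Delta_Xu_k(t)\|
\lesssim\|u_k(t)\|_{H^1}\lesssim2^k\|f_k\| .
\]
If $s$ and $t$ lie in an interval $I$ of length $2^{-k}$, it follows that
\[
\|g(t)-g(s)\|^2\lesssim2^{2k}|t-s|^2\|f_k\|^2\le2^k|t-s|\,\|f_k\|^2 .
\]
Lemma~\ref{lem:transfer}, with the constant function $m=C2^k\|f_k\|^2$, gives
$\|\psi u_k\|_{L^p(I;L^q)}\lesssim\|f_k\|$. We sum over the finitely many
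$\psi$, and then add $p$th powers over the $O(2^k)$ intervals $I$ needed to
cover $[-T,T]$. This proves \eqref{eq:dyadic}.

\section{The estimate on the Euclidean cone}\label{sec:cone}

It remains to deduce Theorem~\ref{thm:cone} from \eqref{eq:plane}. Constants in
this section may depend on $\rho$.

We first recall separation of variables; see \cite{CT} or
\cite[Chapter~8, \S8]{Taylor}. For $\mu\ge0$, the Hankel transform
$a\mapsto\int_0^\infty J_\mu(\lambda r)a(\lambda)\lambda\dd\lambda$ is unitary
from $L^2(\lambda\dd\lambda)$ onto $L^2(r\dd r)$. On the angular mode
$e^{i\nu\theta}$, where $\nu\in\rho^{-1}\ZZ$, the transform of order $|\nu|$
turns the Friedrichs Laplacian of $C_\rho$ into multiplication by $\lambda^2$.
The solutions on the cone are therefore
\begin{equation}\label{eq:modes}
v=\sum_{\nu\in\rho^{-1}\ZZ}v_\nu(t,r)e^{i\nu\theta},\qquad
v_\nu(t,r)=\int_0^\infty e^{-it\lambda^2}J_{|\nu|}(\lambda r)\,
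a_\nu(\lambda)\,\lambda\dd\lambda,
\end{equation}
with $\|v(t)\|^2=2\pi\rho\sum_\nu\int_0^\infty|a_\nu|^2\lambda\dd\lambda$. For
$\rho=1$ these are the solutions on the plane, written in polar coordinates. We
also need the integral \cite[\S13.42]{Watson}
\begin{equation}\label{eq:bessel}
\int_0^\infty J_\mu(r)^2\,\frac{\mathrm{d}r}{r}=\frac1{2\mu},\qquad\mu>0 .
\end{equation}

The formula for the radial term $v_0$ does not involve $\rho$. Hence $v_0$ is
also a radial solution on the plane, and \eqref{eq:plane} gives the desired
bound for it. By density, we may now assume that $v$ is \emph{elementary},
meaning that $a_0=0$, that only finitely many $a_\nu$ are nonzero, and that
these lie in $\Cc((0,\infty))$. Such a solution is smooth for $r>0$, takes
values in $\Dom(\Delta)$, and has $v_\nu=O(r^{|\nu|})$ as $r\to0$. In
particular, at each time $\partial_tv$, $\partial_rv$, and
$r^{-1}\partial_\theta^jv$ for all $j\ge0$ belong to $L^2$.

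Define
\[
N_v(t)^2=\sum_\nu|\nu|\int_0^\infty|v_\nu(t,r)|^2\,\frac{\mathrm{d}r}r .
\]
Substituting $\tau=\lambda^2$ in \eqref{eq:modes} and applying Plancherel's
theorem in $t$, we find
\[
\int_\RR|v_\nu(t,r)|^2\dd t
=\pi\int_0^\infty J_{|\nu|}(\lambda r)^2\,|a_\nu(\lambda)|^2\,\lambda\dd\lambda .
\]
We integrate against $|\nu|\dd r/r$, use \eqref{eq:bessel}, and sum in $\nu$ to
obtain
\begin{equation}\label{eq:smoothing}
\int_\RR N_v(t)^2\dd t=\frac1{4\rho}\,\|v(0)\|^2 .
\end{equation}

Next we move a sector of $v$ to the plane. Regard $v$ as a $2\pi\rho$-periodic
function of $\theta\in\RR$, and fix a real $\chi\in\Cc((0,\pi))$ with $\chi=1$
on $[1,2]$. Define $V(t)$ on $\RR^2$ by
\[
V(t,r,\pm\theta)=\pm\chi(\theta)\,v(t,r,\theta),\qquad0\le\theta\le\pi .
\]
We make $V$ odd in $\theta$ so that it has no radial part, which
\eqref{eq:smoothing} would not control. Let $S(t)$ be the planar flow and put
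$g(t)=S(-t)V(t)$. Then $g(t)$ is also odd, and $\|g(t)\|\lesssim\|v(0)\|$. We
claim that
\begin{equation}\label{eq:increment}
\|g(t)-g(s)\|^2\lesssim\int_s^tN_v(\tau)^2\dd\tau\qquad\text{for }s\le t .
\end{equation}

Granting this, Lemma~\ref{lem:transfer} on the plane and \eqref{eq:smoothing}
give $\|V\|_{L^p(I;L^q(\RR^2))}\lesssim\|v(0)\|$, uniformly in the interval
$I$. This bounds $v$ on the sector $1\le\theta\le2$, where $V=v$. The same
bound applies to the rotated solutions $v(t,r,\theta+j)$, and finitely many of
the intervals $[1+j,2+j]$ cover a period. Theorem~\ref{thm:cone} follows.

To prove \eqref{eq:increment}, let $w=\sum_{n\ne0}w_n(t,r)e^{in\theta}$ be an
elementary solution on the plane which is odd in $\theta$. Then
\[
\langle g(t),w(0)\rangle=\langle V(t),w(t)\rangle
=2\int_0^\infty\!\!\int_0^\pi\chi\,v\bar w\dd\theta\;r\dd r ,
\]
and this is a $\mathcal C^1$ function of $t$. In the coordinates $(r,\theta)$,
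the functions $v$ and $w$ solve the same differential equation, so
\[
r\,\partial_t(v\bar w)
=i\,\partial_r\big(r(\bar w\,\partial_rv-v\,\partial_r\bar w)\big)
+\frac ir\,\partial_\theta\big(\bar w\,\partial_\theta v
-v\,\partial_\theta\bar w\big).
\]
Multiply by $\chi$ and integrate in $\theta$ and $r$. The radial flux
$\Phi(r)=r\int_0^\pi\chi\,(\bar w\,\partial_rv-v\,\partial_r\bar w)\dd\theta$
satisfies
\[
\int_0^\infty|\Phi(r)|\,\frac{\mathrm{d}r}r
\lesssim\|\partial_rv\|\,\|r^{-1}w\|+\|r^{-1}v\|\,\|\partial_rw\|<\infty .
\]
Thus $\Phi$ tends to zero along some sequences $r\to0$ and $r\to\infty$, and
the radial term contributes nothing. Integrating the angular term by parts, and
writing $\widehat{\chi'}(\xi)=\int\chi'(\theta)e^{-i\xi\theta}\dd\theta$, we get
\begin{equation}\label{eq:flux}
\begin{aligned}
\frac{\mathrm{d}}{\mathrm{d}t}\langle g(t),w(0)\rangle
&=-2i\int_0^\infty\!\!\int_0^\pi\chi'\,
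(\bar w\,\partial_\theta v-v\,\partial_\theta\bar w)
\dd\theta\,\frac{\mathrm{d}r}r\\
&=2\sum_{\nu,n\ne0}(\nu+n)\,\widehat{\chi'}(n-\nu)
\int_0^\infty v_\nu\overline{w_n}\,\frac{\mathrm{d}r}r .
\end{aligned}
\end{equation}
In this sum $|\nu n|\ge1/\rho$ and $|\nu+n|\le2|\nu n|^{1/2}+|n-\nu|$. Since
$\widehat{\chi'}$ decays rapidly,
\[
\big|(\nu+n)\,\widehat{\chi'}(n-\nu)\big|
\lesssim\frac{|\nu|^{1/2}|n|^{1/2}}{(1+|n-\nu|)^2} .
\]
The matrix $(1+|n-\nu|)^{-2}$ has bounded row and column sums. By the
Cauchy--Schwarz inequality, \eqref{eq:flux} is therefore bounded in absolute
value by $CN_v(t)N_w(t)$. Integrating in time and applying \eqref{eq:smoothing}
to $w$, with $\rho=1$, we conclude that
\[
|\langle g(t)-g(s),w(0)\rangle|
\lesssim\Big(\int_s^tN_v(\tau)^2\dd\tau\Big)^{1/2}\|w(0)\| .
\]
Finally, the data $w(0)$ are dense among the functions in $L^2(\RR^2)$ that are
odd in $\theta$, because such functions have no radial part and the odd part of
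an elementary solution is elementary. As $g(t)-g(s)$ is odd, this proves
\eqref{eq:increment}. The proofs of Theorems~\ref{thm:cone}, \ref{thm:escs},
and~\ref{thm:polygon} are complete. \qed

\end{document}
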